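\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\def\real{\mathbb{R}}
\def\Jay{\mathbb{J}}
\def\T{\mathbb{T}}
\def\g{\mathfrak{g}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ass}{Assumption}

\title{On homoclinic orbits to center manifolds and invariant tori near a loop to an elliptic-hyperbolic equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a homoclinic loop to a Hamiltonian equilibrium with $l$ elliptic and any number of hyperbolic degrees of freedom. Near the loop, the intersection of the center-stable and center-unstable manifolds is the zero set of a single function. We classify the Morse signatures of this function for arbitrary multiplicities and Jordan structure of the imaginary eigenvalues. In the semisimple case we classify the degenerate signatures too, and determine exactly which linearisations allow the loop to be an isolated intersection. We also show that, generically, a positive measure set of invariant tori in the center manifold have at least $2^{l+1}$ transverse one-round homoclinic orbits each. This bound is sharp, and the system need not be close to integrable.
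\end{abstract}

\section{Introduction}

\subsection{Outline}

This article concerns the orbits which leave the center manifold of an elliptic-hyperbolic equilibrium, follow a homoclinic loop once, and return to the center manifold. We ask what shape the set of these orbits can have, when it must contain more than the loop itself, and how many of its orbits return to the invariant torus from which they started.

When the center manifold is two-dimensional, Lerman \cite{Lerman} showed that generically each small periodic orbit in it has four transverse homoclinic orbits. Koltsova and Lerman \cite{KL} allowed more hyperbolic directions, and a version for maps is given in \cite{LM}. For a four-dimensional center manifold, Koltsova, Lerman, Delshams and Guti\'errez \cite{KLDG} found $8$, $12$ or $16$ transverse homoclinic orbits to KAM tori in perturbations of an integrable system with three degrees of freedom. Yagasaki \cite{Yagasaki} gave Melnikov-type criteria for connections between tori of any dimension when the loop lies in an invariant plane.

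The closest earlier work is that of Giles, Lamb and Turaev \cite{GLT}, who treat a center manifold of any dimension $2l$ without assuming near-integrability. They reduce the problem to a scalar equation $\g=0$ on $\real^{2l}$. Their main theorem states that, if the imaginary eigenvalues are simple, the Hessian of $\g$ is never definite and every indefinite signature occurs. This describes the zero set when the Hessian is invertible.

We strengthen that theorem in three ways. First, we remove the hypothesis of simple eigenvalues. Further obstructions then appear, and we find all of them. Second, we treat degenerate Hessians. In particular, under the spectral hypothesis of \cite{GLT} the loop is never isolated, however degenerate $\g$ may be. Third, we find zeros of $\g$ which give transverse homoclinic orbits to individual tori. This extends the counts of \cite{Lerman,KL,KLDG} to all $l$ and to systems far from integrable. The lower bound comes from a theorem of Alston \cite{Alston} on Lagrangian intersections.

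The rest of this section gives the setting and the results. In section \ref{sec:scat} we construct a nonlinear scattering map and derive the restrictions on the Hessian. Section \ref{sec:real} provides systems with a prescribed scattering matrix, which are used in section \ref{sec:all} to show that there are no other restrictions. Section \ref{sec:deg} deals with isolation of the loop, and section \ref{sec:tori} with invariant tori.

\subsection{Problem setting}

Let $H:\real^{2n}\to\real$ be $C^\infty$, with $H(0)=0$ and $\nabla H(0)=0$, and let $\varphi_t$ be the flow of
\[ \dot u=X_H(u)=\Jay\nabla H(u),\qquad \Jay=\begin{pmatrix}0&\Id\\-\Id&0\end{pmatrix}. \]
We use $\Jay$ and the symplectic form $\Omega=\langle\cdot,\Jay\cdot\rangle$ in every even dimension.

\begin{ass}\label{a1}
The matrix $DX_H(0)$ is invertible and has exactly $2l$ eigenvalues on the imaginary axis, counted with multiplicity, where $1\le l<n$.
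\end{ass}

Let $W^s$, $W^u$, $W^c$, $W^{cs}$, $W^{cu}$ be the stable, unstable, center, center-stable and center-unstable manifolds of the origin. The next two assumptions are those of \cite{GLT}.

\begin{ass}\label{a2}
The set $W^s\cap W^u$ contains a nonconstant orbit $\Gamma=\{\gamma(t):t\in\real\}$.
\end{ass}

\begin{ass}\label{a3}
At $\gamma(0)$ we have $TW^{cu}\cap TW^s=TW^{cs}\cap TW^u=\real\dot\gamma(0)$.
\end{ass}

The local manifolds are obtained by cutting off the non-quadratic part of $H$ outside a small neighbourhood of the origin, and we fix any such choice. The manifolds $W^{cs}$, $W^{cu}$ are foliated by strong stable and strong unstable leaves. The projections along the leaves,
\[ \pi^s:W^{cs}\to W^c,\qquad \pi^u:W^{cu}\to W^c, \]
are submersions which commute with the flow, and their fibres over $0$ are $W^s$ and $W^u$. All these objects have any prescribed finite smoothness near the origin \cite{Fenichel,SSTC}. Below, ``smooth'' means $C^r$ with $r$ as large as required.

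We carry these objects to a neighbourhood of $\gamma(0)$ by the flow of $H$ over a fixed long time $T$. For instance, $\pi^s$ is defined there as $\varphi_{-T}\circ\pi^s\circ\varphi_T$. Let $\Sigma$ be a small cross-section through $\gamma(0)$. The orbits through the resulting set $W^{cu}\cap W^{cs}\cap\Sigma$ are called \emph{one-round orbits}. The loop is \emph{isolated} if $\gamma(0)$ is an isolated point of this set.

The manifold $W^c$ is symplectic, and we identify it with a neighbourhood of $0\in\real^{2l}$ by a Darboux chart. Put
\[ h=H|_{W^c},\qquad A=D^2h(0), \]
and let $m$ be the largest geometric multiplicity of an eigenvalue of $\Jay A$. A solution of the variational equation along $\Gamma$ which is tangent to both $W^{cu}$ and $W^{cs}$ is asymptotic to $e^{t\Jay A}k_\pm$ as $t\to\pm\infty$, for some $k_\pm\in\real^{2l}$. The \emph{scattering matrix} \cite{KL,GLT} is the map $\sigma:k_-\mapsto k_+$.

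Some of the results use one more hypothesis, which holds automatically when the imaginary eigenvalues are simple.

\begin{ass}\label{a4}
The matrix $\Jay A$ is diagonalisable over $\mathbb C$.
\end{ass}

In that case we choose the chart so that
\[ A=\diag(\omega_1,\dots,\omega_l,\omega_1,\dots,\omega_l), \]
where the $\omega_j$ are nonzero and may have either sign. For $\nu>0$ the multiplicity and the Krein signature of the frequency $\nu$ are
\[ m_\nu=\#\{j:|\omega_j|=\nu\},\qquad \kappa_\nu=\#\{j:\omega_j=\nu\}-\#\{j:\omega_j=-\nu\}. \]

\subsection{Statement of results}

We begin with a nonlinear form of the reduction in \cite{GLT}.

\begin{thm}\label{t1}
Under assumptions \ref{a1}--\ref{a3} there is a local symplectic diffeomorphism $S$ of $W^c$, with $S(0)=0$ and $DS(0)=\sigma$, such that $\pi^u$ maps $W^{cu}\cap W^{cs}\cap\Sigma$ near $\gamma(0)$ homeomorphically onto the zero set near $0$ of
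\[ \g=h\circ S-h . \]
The point corresponding to a zero $z$ lies in the strong stable leaf of $S(z)$.
\end{thm}

The Hessian of $\g$ at the origin is therefore the matrix found in \cite{GLT},
\begin{equation}\label{hess} G=\sigma^TA\sigma-A . \end{equation}
We say that $G$ has \emph{signature} $(p,q)$ if it has $p$ positive and $q$ negative eigenvalues, and we allow $p+q<2l$. Given $A$ and $n>l$, a signature \emph{occurs} if it is that of $G$ for some system satisfying assumptions \ref{a1}--\ref{a3}.

\begin{thm}\label{t2}
Let $p,q$ be nonnegative integers.
\begin{enumerate}[(i)]
\item If $p+q=2l$, then $(p,q)$ occurs if and only if $\min\{p,q\}\ge m$.
\item Under assumption \ref{a4}, an arbitrary pair $(p,q)$ occurs if and only if
\begin{equation}\label{ineq} p+q\le 2\sum_{\nu>0}\min\{m_\nu,p,q\}. \end{equation}
In particular, a semidefinite $G$ is zero.
\end{enumerate}
All these signatures occur in arbitrarily small perturbations of a completely integrable system.
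\end{thm}

The main theorem of \cite{GLT} is the case $m=1$ of part (i). The restrictions depend only on formula (\ref{hess}), so they also apply to the $C^3$ Hamiltonians considered there. As an example with $m>1$, for frequencies $(1,1,2)$ the nondegenerate signatures are $(2,4)$, $(3,3)$ and $(4,2)$, while $(1,5)$ and $(5,1)$ are impossible.

The Hessian gives no information when $G=0$. The next theorem needs no nondegeneracy of any order.

\begin{thm}\label{t3}
Let assumptions \ref{a1}--\ref{a4} hold.
\begin{enumerate}[(i)]
\item If $\kappa_\nu\ne0$ for some $\nu$, then the loop is not isolated. This applies whenever some imaginary eigenvalue is simple, or $l$ is odd, or $A$ is definite.
\item If $\kappa_\nu=0$ for all $\nu$, there is a system with the same $A$ and $n$ which satisfies the assumptions and has an isolated loop.
\end{enumerate}
\end{thm}

If $A$ is indefinite, orbits in $W^c$ may drift away from the origin, so a zero of $\g$ need not give a solution which stays near $\Gamma$ for all time. Our last result produces such solutions for any signs of the frequencies. Put $I_j=\frac12(z_j^2+z_{l+j}^2)$ and
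\[ \T=\{z\in\real^{2l}: I_1=\dots=I_l=\tfrac12\}. \]
Call $\sigma\in\Sp(2l,\real)$ \emph{regular} if $\T$ and $\sigma^{-1}\T$ are transverse at all their common points, and let $N(\sigma)$ be the number of these points. For an invariant torus $\mathcal T\subset W^c$ we write $W^{s}(\mathcal T)=(\pi^{s})^{-1}\mathcal T$ and $W^{u}(\mathcal T)=(\pi^{u})^{-1}\mathcal T$.

\begin{thm}\label{t4}
Let assumptions \ref{a1}--\ref{a4} hold.
\begin{enumerate}[(i)]
\item The regular matrices form an open set of full measure in $\Sp(2l,\real)$. For each of them $N(\sigma)$ is a multiple of $4$, and
\[ 2^{l+1}\le N(\sigma)\le 4^l . \]
Both bounds are attained.
\item If $\sigma$ is regular, there is $\delta>0$ with the following property. Let $\mathcal T_1,\mathcal T_2\subset W^c$ be invariant tori, possibly equal, in one level of $H$. Suppose that for some $0<\rho<\delta$ both $\rho^{-1}\mathcal T_i$ are $\delta$-close to $\T$ in $C^1$. Then $W^u(\mathcal T_1)$ and $W^s(\mathcal T_2)$ meet along exactly $N(\sigma)$ one-round orbits, transversally within the energy level.
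\item Suppose also that $\langle k,\omega\rangle\neq0$ for all $k\in\mathbb Z^l$ with $0<\sum|k_j|\le4$, and that $\det C\ne0$ in the Birkhoff normal form $h=\langle\omega,I\rangle+\frac12\langle CI,I\rangle+O(|z|^5)$. Then every neighbourhood of $0$ in $W^c$ contains a set of positive measure filled by quasi-periodic tori, each with $N(\sigma)\ge2^{l+1}$ transverse one-round homoclinic orbits.
\end{enumerate}
\end{thm}

For $l=1$ the count is $4$, and for $l=2$ it is $8$, $12$ or $16$. By part (i) and proposition \ref{realise}, any of our systems acquires a regular scattering matrix after an arbitrarily small perturbation which keeps the loop and the function $h$.

\section{The scattering map}\label{sec:scat}

A transverse intersection of the invariant manifolds of a symplectic normally hyperbolic manifold defines a symplectic scattering map \cite{DLS}. Here $W^{cu}$ and $W^{cs}$ are not transverse along $\Gamma$, since both are tangent to the energy level. We recover transversality by dropping the energy coordinate, and then argue as in \cite{DLS}.

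\begin{proof}[Proof of theorem \ref{t1}]
Under the cut-off flow, vectors tangent to a strong stable leaf contract at a definite exponential rate, while vectors tangent to $W^{cs}$ grow at most at a much smaller rate. Since $\Omega$ is preserved, the leaf directions lie in the kernel of the closed form $\Omega|_{W^{cs}}$. This form is therefore a pull-back under $\pi^s$. Also $dH=\Omega(X_H,\cdot)$ vanishes on the leaves, because $X_H$ is tangent to $W^{cs}$. As $\pi^s$ is the identity on $W^c$, we obtain
\begin{equation}\label{pull} \Omega|_{W^{cs}}=(\pi^s)^*\Omega,\qquad H|_{W^{cs}}=h\circ\pi^s . \end{equation}
The same holds for $W^{cu}$ and $\pi^u$, and these identities persist under transport along $\Gamma$.

Take symplectic flow-box coordinates $(t,E,w)\in\real\times\real\times\real^{2n-2}$ centered at $\gamma(0)$, with $H=E$, $X_H=\p_t$ and $\Sigma=\{t=0\}$. Then $\Omega|_\Sigma$ is the standard form in $w$. By (\ref{pull}) and $dh(0)=0$, the form $dE$ vanishes on $T_{\gamma(0)}W^{cs}$. Hence $W^{cs}\cap\Sigma$ is a graph over a submanifold $C^s\subset\real^{2n-2}$ of dimension $n+l-1$. Regarding $\pi^s$ as a map on $C^s$, this graph is
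\begin{equation}\label{graph} E=h(\pi^sw),\qquad w\in C^s. \end{equation}

Since $D\pi^s\dot\gamma(0)=0$, the map $\pi^s:C^s\to W^c$ is still a submersion at $0$. The kernel $F^s\subset T_0C^s$ of its derivative has dimension $n-l-1$, which is the codimension of $C^s$. By (\ref{pull}), $F^s$ lies in the symplectic complement of $T_0C^s$, and so it equals that complement. Define $C^u$ and $F^u$ in the same way. Assumption \ref{a3} now reads
\begin{equation}\label{trans} F^s\cap T_0C^u=F^u\cap T_0C^s=\{0\}. \end{equation}

The symplectic complement of $T_0C^s+T_0C^u$ is $F^s\cap F^u=\{0\}$. Thus $C^s$ and $C^u$ meet transversally in a manifold $K$ of dimension $2l$. By (\ref{trans}), $\pi^s|_K$ and $\pi^u|_K$ are local diffeomorphisms onto $W^c$. By (\ref{pull}), both pull $\Omega$ back to $\Omega|_K$. Hence
\[ S=\pi^s\circ(\pi^u|_K)^{-1} \]
is symplectic. By (\ref{graph}), the points of $W^{cu}\cap W^{cs}\cap\Sigma$ correspond to the $w\in K$ with $h(\pi^sw)=h(\pi^uw)$, that is, with $\g(\pi^uw)=0$.

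It remains to identify $DS(0)$. Let $k(t)$ solve the variational equation with $k(0)\in T_0K$. Near the origin use coordinates $(z,y)$ on $W^{cs}$ in which $\pi^s=z$ and $W^c=\{y=0\}$. The $z$-component of $k(t)$ is $e^{t\Jay A}D\pi^sk(0)$. The $y$-component satisfies an exponentially stable linear equation with exponentially decaying forcing, so it decays exponentially. Thus $k_+=D\pi^sk(0)$. Likewise $k_-=D\pi^uk(0)$, and so $DS(0)=\sigma$.
\end{proof}

\subsection{Restrictions on the Hessian}

We use the Hermitian matrices $A+i\lambda\Jay$, familiar from Krein's stability theory.

\begin{prop}\label{restr}
Let $\sigma$ be any symplectic matrix, and let $G=\sigma^TA\sigma-A$ have signature $(p,q)$. Then every eigenspace $V\subset\mathbb C^{2l}$ of $\Jay A$ satisfies
\[ \dim G(V)\le\min\{p,q\}. \]
\end{prop}

\begin{proof}
Let $i\lambda$ be the eigenvalue and put $M=A+i\lambda\Jay$. Then $M$ is Hermitian, $\ker M=V$, and $\sigma^TM\sigma=M+G$. So $M$ and $M+G$ have the same number $a$ of positive eigenvalues.

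Let $W$ be the sum of the eigenspaces of $G$ with nonnegative eigenvalues. It has codimension $q$. On $W$ the form of $G$ is nonnegative and vanishes only on $\ker G$. Put
\[ d=\dim G(V),\qquad s=\dim V-\dim(V\cap W). \]
The form of $M$ descends to $\mathbb C^{2l}/V$, where the image of $W$ has codimension $q-s$. Hence $M$ is positive definite on a subspace $U\subset W$ with $\dim U\ge a-(q-s)$. Choose $V'$ with $V\cap W=(V\cap\ker G)\oplus V'$, so that $\dim V'=d-s$. For $u\in U$ and $v\in V'$,
\[ \langle(M+G)(u+v),u+v\rangle=\langle Mu,u\rangle+\langle G(u+v),u+v\rangle , \]
and this is positive unless $u=v=0$. Therefore
\[ a\ge\dim U+\dim V'\ge a-q+d, \]
which gives $d\le q$. The same argument for $-M$ and $-G$ gives $d\le p$.
\end{proof}

If $G$ is invertible then $\dim G(V)=\dim V$, and so $m\le\min\{p,q\}$. Under assumption \ref{a4}, $\mathbb C^{2l}$ is the sum of the eigenspaces for $\pm i\nu$, which have dimension $m_\nu$. The rank $p+q$ of $G$ is at most the sum of the dimensions of their images, and this gives (\ref{ineq}). Both conditions in theorem \ref{t2} are thus necessary.

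\section{Systems with a prescribed scattering matrix}\label{sec:real}

We adapt the localised perturbations of \cite[section 4]{GLT}. Given a $C^\infty$ function $h$ on $\real^{2l}$ with $h(z)=\frac12\langle Az,z\rangle+O(|z|^3)$, consider
\begin{equation}\label{model} H_0=h(z)+\frac{y_1^2}2-\frac{x_1^2}2+\frac{x_1^3}3+\sum_{i=2}^{n-l}x_iy_i . \end{equation}
This system has a loop in the $(x_1,y_1)$-plane. We cut off each summand separately, so that the invariant manifolds are products. If $h$ is quadratic then $H_0$ is completely integrable, because every linear Hamiltonian system is \cite{Kocak}.

Let $\Sigma$ be the product of a transversal to the planar loop with the space of the other variables. On $\Sigma$ we can take $w=(z,x',y')$, where $x'=(x_i)_{i\ge2}$ and $y'=(y_i)_{i\ge2}$. Then $C^u=\{y'=0\}$, $C^s=\{x'=0\}$, and both projections are $w\mapsto z$. So assumptions \ref{a1}--\ref{a3} hold and $S=\Id$.

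\begin{prop}\label{realise}
Let $H$ satisfy assumptions \ref{a1}--\ref{a3} and let $\tau\in\Sp(2l,\real)$. There is a Hamiltonian $H_\tau$, equal to $H$ outside a small flow box, which satisfies the same assumptions with the same loop and has scattering matrix $\sigma\tau$. One can arrange that $H_\tau\to H$ in $C^\infty$ as $\tau\to\Id$. If $H=H_0$, the scattering map of $H_\tau$ is exactly $z\mapsto\tau z$.
\end{prop}

\begin{proof}
The subspace $T_0K$ is symplectic, with symplectic complement $F^u\oplus F^s$. Let $z$ denote the $T_0K$-component of $w$, identified with a vector of $\real^{2l}$ by $D\pi^u$. Since $\Sp(2l,\real)$ is connected, there is a $C^\infty$ path $B(t)$ of symmetric matrices, supported in a short interval $(0,t_0)$, such that $\dot z=\Jay B(t)z$ has propagator $\tau$. If $\tau$ is near $\Id$ we take $\Jay B(t)=\xi(t)\log\tau$, with a fixed bump function $\xi$ of integral one. Put
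\[ H_\tau=H+\tfrac12\eta(E,w)\langle B(t)z,z\rangle , \]
where $\eta$ has small support and equals $1$ near zero.

Near $\Gamma$, the passage from $t=0$ to $t=t_0$ preserves $E$, by conservation of energy. It acts on $w$ by the linear map $\hat\tau$ which is $\tau$ on $T_0K$ and the identity on $F^u\oplus F^s$. So $C^u$ and $\pi^u$ are unchanged, while $C^s$ and $\pi^s$ become $\hat\tau^{-1}C^s$ and $\pi^s\circ\hat\tau$. As $\hat\tau$ preserves $F^s$ and $T_0C^s=T_0K\oplus F^s$, condition (\ref{trans}) persists and the new scattering matrix is $\sigma\tau$. For $H_0$ all these manifolds and maps are linear, which gives the last claim.
\end{proof}

\section{All admissible signatures occur}\label{sec:all}

By proposition \ref{realise}, applied to (\ref{model}) with $h$ quadratic, it suffices to obtain each admissible signature from symplectic matrices arbitrarily close to the identity.

\begin{proof}[Proof of theorem \ref{t2} (i)]
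Put $X=\Jay A$. As in \cite{GLT}, for $B$ symmetric and $\sigma=\exp(-\eps\Jay B)$ we have
\[ G=\eps(X^TB+BX)+O(\eps^2). \]
An invertible matrix keeps its signature under small perturbations. So we need only find a matrix of signature $(p,q)$ in the linear space $\mathcal R=\{X^TB+BX:B=B^T\}$.

For $x\in\real^{2l}$ write $x(t)=e^{tX^T}x$. The choice $B=\int_0^sx(t)x(t)^Tdt$ shows that $x(s)x(s)^T-xx^T\in\mathcal R$. Consequently
\begin{equation}\label{range} \sum_jc_j\,x(t_j)x(t_j)^T\in\mathcal R\qquad\text{whenever }\sum_jc_j=0 . \end{equation}

By the rational canonical form, $\real^{2l}$ is a direct sum of $m$ cyclic subspaces $Z_1,\dots,Z_m$ for $X^T$. Each has dimension at least two, since $X^T$ has no real eigenvalue. As $p,q\ge m$ and $p+q=2l$, we can write $\dim Z_i=p_i+q_i$ with $p_i,q_i\ge1$, $\sum p_i=p$ and $\sum q_i=q$.

If $x$ is a cyclic vector of $Z_i$, the vectors $x(t)$ span $Z_i$, so we can select a basis $\{x(t_j)\}$ from among them. In (\ref{range}) take $p_i$ of the coefficients equal to $1/p_i$ and the other $q_i$ equal to $-1/q_i$. Summing over $i$ gives an element $\sum c_vvv^T$ of $\mathcal R$ in which $v$ runs through a basis of $\real^{2l}$, with $p$ positive and $q$ negative coefficients. Its signature is $(p,q)$.
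\end{proof}

A degenerate signature is not determined by the first order term, so part (ii) needs a correction argument.

\begin{lemma}\label{simple}
Let the numbers $|\omega_j|$ be distinct, and let $p,q\ge1$ with $p+q\le2l$. Then $\sigma^TA\sigma-A$ has signature $(p,q)$ for some symplectic matrices $\sigma$ arbitrarily close to $\Id$.
\end{lemma}

\begin{proof}
Simple eigenvalues and their normalised eigenvectors depend smoothly on the matrix. Hence every symmetric $A'$ near $A$ can be written as
\begin{equation}\label{nf} A'=\tau(A')^T\diag(\omega(A'),\omega(A'))\,\tau(A'), \end{equation}
where $\omega(A')\in\real^l$ and $\tau(A')\in\Sp(2l,\real)$ are smooth and $\tau(A)=\Id$. For symmetric $B$, the entries $(j,j)$ and $(l+j,l+j)$ of $A\Jay B$ add up to zero. Differentiating (\ref{nf}) therefore gives
\[ D\omega_j(A)P=\tfrac12(P_{jj}+P_{l+j,l+j}). \]

The vectors $(a,b)\in\real^p\times\real^q$ with $|a|=|b|=1$ span $\real^{p+q}$. Choose $2l$ of them, $(a_i,b_i)$, which span, allowing repetitions. For $s\in\real^l$, let $Z(s)$ be the matrix whose $i$th row is $(s_ja_i,b_i)$ for $i\in\{j,l+j\}$, and put
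\[ P(s)=Z(s)\diag(\Id_p,-\Id_q)Z(s)^T . \]
For $s$ near $\mathbf 1=(1,\dots,1)$ the matrix $Z(s)$ has rank $p+q$, so $P(s)$ has signature $(p,q)$. The functions
\[ \eps^{-1}\big(\omega_j(A+\eps P(s))-\omega_j(A)\big),\qquad j=1,\dots,l, \]
extend smoothly to $\eps=0$, where they equal $s_j^2-1$. By the implicit function theorem they all vanish along a curve $s(\eps)$ with $s(0)=\mathbf 1$. For $A'=A+\eps P(s(\eps))$ and $\sigma=\tau(A')$, equation (\ref{nf}) becomes $\sigma^TA\sigma-A=\eps P(s(\eps))$. Now take $\eps>0$ small.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2} (ii)]
Let (\ref{ineq}) hold and put $k=\min\{m,p,q\}$. If $k=0$ then $p=q=0$, and $\sigma=\Id$ will do.

Otherwise form $k$ disjoint groups of coordinate planes $(z_j,z_{l+j})$, where the $i$th group contains one plane with $|\omega_j|=\nu$ for each $\nu$ with $m_\nu\ge i$. The sizes $l_i\ge1$ of the groups satisfy
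\[ 2\sum_{i=1}^kl_i=2\sum_\nu\min\{m_\nu,p,q\}\ge p+q . \]
Starting from $p_i=q_i=1$ and distributing the remaining $p+q-2k$ units one at a time, we find $p_i,q_i\ge1$ with $p_i+q_i\le2l_i$, $\sum p_i=p$ and $\sum q_i=q$. Apply lemma \ref{simple} to the $i$th group with the pair $(p_i,q_i)$. Let $\sigma$ be the direct sum of the resulting matrices and the identity on the unused planes.
\end{proof}

\section{Degenerate critical points}\label{sec:deg}

In this section we prove theorem \ref{t3}. If the loop is isolated, then $h$ or $-h$ is a strict Lyapunov function for $S$. We transfer this property to the reduced action functional for periodic orbits of $h$, and show that it prevents the Morse index from changing with the period. A nonzero Krein signature forces such a change.

The reduction and the index jump are classical in the study of periodic orbits near an equilibrium \cite{Moser,FR}. The next lemma is a continuation statement in the spirit of Conley index theory. We derive it from the following form of the Borsuk--Ulam theorem.

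\medskip
\noindent{\bf Borsuk--Ulam Theorem for $S^1$} \cite{FR,FHR}. {\em Let $U$, $U'$ be finite-dimensional orthogonal representations of $S^1$ without nonzero fixed vectors, with $\dim U>\dim U'$. If $\mathcal O\subset U$ is a bounded invariant open neighbourhood of $0$, then every continuous equivariant map $\p\mathcal O\to U'$ has a zero.}

\begin{lemma}\label{cont}
Let $V$ be a finite-dimensional orthogonal representation of $S^1$ without nonzero fixed vectors. For $\mu\in[a,b]$, let $f_\mu$ be invariant functions and $\Phi_\mu$ equivariant maps into $V$, defined near $0\in V$ and continuous in $(\mu,v)$, with $f_\mu(0)=0$ and $\Phi_\mu(0)=0$. Suppose that for some $\rho>0$
\begin{equation}\label{lyap} f_\mu(\Phi_\mu(v))>f_\mu(v)\qquad\text{for }0<|v|\le\rho,\ \mu\in[a,b]. \end{equation}
If $f_a$ and $f_b$ are $C^2$ and have a nondegenerate critical point at $0$, then their Morse indices are equal.
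\end{lemma}

\begin{proof}
Let $V=V_a^+\oplus V_a^-=V_b^+\oplus V_b^-$ be the splittings into positive and negative eigenspaces of the two Hessians. They are invariant. If the indices differ, we may assume $\dim V_a^+>\dim V_b^+$, after reversing the parameter if necessary. Decrease $\rho$ so that, within the ball $D=\{|v|\le\rho\}$, we have $f_a\ge0$ on $V_a^+$ and $f_b\le0$ on $V_b^-$. Extend $\Phi_\mu$ from $D$ to $V$ by composing with the radial retraction onto $D$.

Fix an integer $N\geq1$ and put $\mu_j=a+j(b-a)/N$. For $v_0\in V_a^+$ define $v_{j+1}=\Phi_{\mu_j}(v_j)$, $0\le j<N$. Apply the Borsuk--Ulam theorem to
\[ \mathcal O=\{v_0\in V_a^+:\max_{0\le j\le N}|v_j|<\rho\} \]
and to the $V_b^+$-component of $v_N$. We obtain a sequence $v_0,\dots,v_N$ in $D$ with $v_0\in V_a^+$, $v_N\in V_b^-$, and $|v_{j_N}|=\rho$ for some $j_N$.

Let $N\to\infty$ along a subsequence on which $\mu_{j_N}\to\mu$, and each of $j_N$ and $N-j_N$ either is constant or tends to infinity. A diagonal argument gives limits $x_i=\lim v_{j_N+i}$, indexed by an infinite interval of integers. They form an orbit of $\Phi_\mu$ in $D$ with $|x_0|=\rho$, and $f_\mu(x_i)$ is nondecreasing.

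If the interval has a first element, then $\mu=a$ and the first point lies in $V_a^+$, so $f_\mu(x_i)\ge0$ for all $i$. If it has none, the increments of the bounded monotone sequence $f_\mu(x_i)$ tend to zero as $i\to-\infty$. By (\ref{lyap}) and compactness $x_i\to0$, and again $f_\mu(x_i)\ge0$ for all $i$. The same reasoning at the other end gives $f_\mu(x_i)\le0$ for all $i$. So $f_\mu$ vanishes on the orbit. By (\ref{lyap}) and $\Phi_\mu(0)=0$, the orbit is identically zero, which contradicts $|x_0|=\rho$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3} (i)]
Suppose that $0$ is an isolated zero of $\g$. A punctured ball in $\real^{2l}$ is connected, so $\g$ has constant sign near $0$. The argument below uses only that $S$ is symplectic and fixes $0$. We may therefore replace $S$ by $S^{-1}$ if necessary, and assume
\begin{equation}\label{incr} h(S(z))>h(z)\qquad\text{for small }z\ne0 . \end{equation}
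Then $G\ge0$, so $\sigma^TA\sigma=A$ by proposition \ref{restr}. After multiplying $h$ by a positive constant, the largest $\nu$ with $\kappa_\nu\ne0$ is $\nu=1$.

\medskip\noindent\emph{Step 1: the reduced functional.}
Let $k$ be a smooth function with $k(z)=\frac12\langle Az,z\rangle+O(|z|^3)$. For small $2\pi$-periodic $C^1$ loops $u$ in $\real^{2l}$ put
\[ \mathcal A_{k,\mu}(u)=\int_0^{2\pi}\Big(\tfrac12\langle\Jay\dot u,u\rangle+(1+\mu)k(u)\Big)dt . \]
Its $L^2$-gradient is $\nabla\mathcal A_{k,\mu}(u)=\Jay\dot u+(1+\mu)\nabla k(u)$. At $u=0$, $\mu=0$ the gradient has the symmetric linearisation $Lu=\Jay\dot u+Au$.

The kernel $V$ of $L$ consists of the loops $e^{t\Jay A}z$, where $z$ lies in the sum of the coordinate planes with $\omega_j\in\mathbb Z$. Time translation gives an orthogonal action of $S^1$ on $V$ with no nonzero fixed vector. Let $\Pi$ be the $L^2$-orthogonal projection onto $V$.

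By the Fredholm alternative, $L$ maps the $C^1$ loops in $V^\perp$ isomorphically onto the $C^0$ loops in $V^\perp$. So for small $\mu$ and $v\in V$, the implicit function theorem gives a unique small loop $u=u_{k,\mu}(v)$ with
\[ \Pi u=v,\qquad \nabla\mathcal A_{k,\mu}(u)\in V. \]
It depends smoothly and equivariantly on $v$, and $u_{k,\mu}(0)=0$. The function $f_{k,\mu}(v)=\mathcal A_{k,\mu}(u_{k,\mu}(v))$ is invariant. The construction is smooth and uniform along any smooth family $k_s$, $s\in[0,1]$, of such functions. Since $\nabla\mathcal A(u)\in V$ and $u-v\in V^\perp$, we have
\begin{equation}\label{env} \nabla f_{k_s,\mu}(v)=\nabla\mathcal A_{k_s,\mu}(u),\qquad \p_sf_{k_s,\mu}(v)=(1+\mu)\int_0^{2\pi}(\p_sk_s)(u)\,dt , \end{equation}
where $u=u_{k_s,\mu}(v)$.

\medskip\noindent\emph{Step 2: the index jumps.}
We have $u_{h,0}(v)=v+O(|v|^2)$. Hence $f_{h,0}(v)=O(|v|^3)$ and, as in (\ref{env}),
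\[ \p_\mu f_{h,\mu}(v)\big|_{\mu=0}=\int_0^{2\pi}h(u_{h,0}(v))\,dt=\pi\langle Av(0),v(0)\rangle+O(|v|^3). \]
Thus $D^2f_{h,\mu}(0)=\mu Q+O(\mu^2)$ with $Q$ nondegenerate. The numbers of positive and negative eigenvalues of $Q$ differ by $2(\kappa_1+\kappa_2+\cdots)=2\kappa_1\ne0$. So for small $\eps>0$, the functions $f_{h,\eps}$ and $f_{h,-\eps}$ have nondegenerate critical points at $0$ with different Morse indices.

\medskip\noindent\emph{Step 3: monotonicity.}
Apply (\ref{env}) to $k_s=h+s\g$, which has Hessian $A$ because $G=0$. If $v\ne0$, the loop $u$ is not identically zero, so (\ref{incr}) gives $\p_sf_{k_s,\mu}(v)>0$. Therefore
\begin{equation}\label{mono} f_{h\circ S,\mu}(v)>f_{h,\mu}(v) \end{equation}
for all $(\mu,v)$ near $(0,0)$ with $v\neq0$.

\medskip\noindent\emph{Step 4: a change of variables.}
We now join $h\circ S$ to $h\circ\sigma$ by a different path. Put $S_s(z)=S(sz)/s$ and $S_0=\sigma$. This is a smooth family of symplectic maps of a small ball, and each $k_s=h\circ S_s$ has Hessian $A$ at $0$. The vector field $Y_s=(DS_s)^{-1}\p_sS_s$ is symplectic and vanishes at $0$, and $\p_sk_s=\langle\nabla k_s,Y_s\rangle$. On the ball we can write $Y_s=\Jay\nabla F_s$. For every small loop,
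\[ \int_0^{2\pi}\langle\Jay\dot u,Y_s(u)\rangle\,dt=\int_0^{2\pi}\frac d{dt}F_s(u)\,dt=0 . \]
Combining this with (\ref{env}), and writing $u=u_{k_s,\mu}(v)$, we find
\[ \p_sf_{k_s,\mu}(v)=\langle\nabla\mathcal A_{k_s,\mu}(u),Y_s(u)\rangle_{L^2}=\langle\nabla f_{k_s,\mu}(v),\Pi Y_s(u)\rangle_{L^2}. \]
Let $\psi_{s,\mu}$ be the flow on $V$, starting at $s=0$, of the field $v\mapsto-\Pi Y_s(u_{k_s,\mu}(v))$. This field is equivariant and vanishes at $0$, so near $0$ the flow exists up to $s=1$. The last identity shows that $f_{k_s,\mu}\circ\psi_{s,\mu}$ is independent of $s$. Hence
\[ f_{h\circ S,\mu}=f_{h\circ\sigma,\mu}\circ\psi_{1,\mu}^{-1}. \]

Since $\sigma$ is symplectic and $\sigma^TA\sigma=A$, it commutes with $\Jay A$. So does $\sigma^T$, because $\Jay A$ is skew-symmetric in our coordinates. Acting pointwise on loops, both matrices therefore preserve $V$ and $V^\perp$. We also have
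\[ \mathcal A_{h\circ\sigma,\mu}(u)=\mathcal A_{h,\mu}(\sigma u),\qquad \nabla\mathcal A_{h\circ\sigma,\mu}(u)=\sigma^T\nabla\mathcal A_{h,\mu}(\sigma u). \]
Uniqueness in step 1 gives $\sigma u_{h\circ\sigma,\mu}(v)=u_{h,\mu}(\sigma v)$, and so $f_{h\circ\sigma,\mu}=f_{h,\mu}\circ\sigma$.

Thus $f_{h\circ S,\mu}=f_{h,\mu}\circ\Phi_\mu$ with $\Phi_\mu=\sigma\circ\psi_{1,\mu}^{-1}$. By (\ref{mono}), lemma \ref{cont} applies to $f_{h,\mu}$ and $\Phi_\mu$ on $[-\eps,\eps]$. This contradicts step 2.
\end{proof}

The example for part (ii) is in the spirit of Moser's example \cite{Moser} of an equilibrium in $1:-1$ resonance without nearby periodic orbits.

\begin{proof}[Proof of theorem \ref{t3} (ii)]
If all $\kappa_\nu$ vanish, the $\omega_j$ split into pairs $(\nu,-\nu)$. These are the frequencies of the Hamiltonian $\nu(a_1b_2-a_2b_1)$, where $b_i$ is conjugate to $a_i$. So there are linear symplectic coordinates $(a,b)\in\real^l\times\real^l$ in which $\frac12\langle Az,z\rangle=\langle Ra,b\rangle$ for some matrix $R$. Take
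\[ h=\langle Ra,b\rangle+|a|^4-|b|^4,\qquad \tau(a,b)=(e^{\eps}a,e^{-\eps}b),\quad\eps>0 . \]
Proposition \ref{realise}, applied to (\ref{model}), gives a system with $S=\tau$. For this system
\[ \g=(e^{4\eps}-1)|a|^4+(1-e^{-4\eps})|b|^4, \]
which vanishes only at the origin.
\end{proof}

\section{Homoclinic orbits to invariant tori}\label{sec:tori}

For $l=1$, the four homoclinic orbits come from the four points where a circle crosses a concentric ellipse of the same area. In higher dimensions we replace this area argument by a Lagrangian intersection theorem. For unitary $\sigma$, the fact that $\T$ meets $\sigma^{-1}\T$ is the Sinkhorn normal form of Idel and Wolf \cite{IW}, which they deduce from the non-displaceability of the Clifford torus in $\mathbb CP^{l-1}$. A general symplectic matrix does not act on $\mathbb CP^{l-1}$, so we work with its graph instead.

\medskip
\noindent{\bf Alston Theorem} (\cite[theorems 1.1 and 1.2]{Alston}; see also \cite[theorem 1.1]{AA}). {\em Let $T_{\rm Cl}\subset\mathbb CP^{2l-1}$ be the Clifford torus, consisting of the points whose homogeneous coordinates all have the same modulus. Let $\phi$ be a Hamiltonian diffeomorphism of $\mathbb CP^{2l-1}$. If $\phi(\real P^{2l-1})$ is transverse to $T_{\rm Cl}$, then they have at least $2^l$ common points.}

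\begin{proof}[Proof of theorem \ref{t4} (i)]
Regularity is an open condition because $\T$ is compact. The group $\Sp(2l,\real)$ acts transitively on $\real^{2l}\setminus\{0\}$, so $(\sigma,z)\mapsto\sigma z$ is a submersion on $\Sp(2l,\real)\times\T$. By parametric transversality, almost every $\sigma$ is regular.

Define a homogeneous quadratic map $\mathcal Q:\real^{2l}\to\real^{2l}$ by
\[ \mathcal Q(z)=2\big(I_1(z),\dots,I_l(z),I_1(\sigma z),\dots,I_l(\sigma z)\big). \]
Then $\T\cap\sigma^{-1}\T=\mathcal Q^{-1}(\mathbf 1)$, and $\sigma$ is regular exactly when $D\mathcal Q$ is invertible on this set. In that case B\'ezout's theorem gives $N(\sigma)\le2^{2l}$.

For the lower bound put $\zeta_j(z)=z_j+iz_{l+j}$. Conjugation reverses the symplectic form and $\sigma$ preserves it, so
\[ \Lambda=\big\{\big(\overline{\zeta(z)},\zeta(\sigma z)\big):z\in\real^{2l}\big\} \]
is a Lagrangian subspace of $\mathbb C^{2l}$. Hence $\Lambda=U\real^{2l}$ for some unitary matrix $U$. The image of $\Lambda\setminus\{0\}$ in $\mathbb CP^{2l-1}$ is $U(\real P^{2l-1})$, which is parametrised by the real lines $\real z$. The matrix $U$ acts on $\mathbb CP^{2l-1}$ as a Hamiltonian diffeomorphism.

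The line $\real z$ gives a point of $T_{\rm Cl}$ if and only if $\mathcal Q(z)$ is a multiple of $\mathbf 1$. Each such line contains exactly two points $\pm z$ of $\mathcal Q^{-1}(\mathbf 1)$. The intersection there is transverse if and only if $D\mathcal Q(z)\xi\in\real\mathbf 1$ implies $\xi\in\real z$. This holds for regular $\sigma$, since $D\mathcal Q(z)$ is invertible and $D\mathcal Q(z)z=2\cdot\mathbf 1$. Alston's theorem now gives $N(\sigma)\ge2\cdot2^l$.

Two closed oriented $l$-manifolds in $\real^{2l}$ have intersection number zero, so exactly half of the $N(\sigma)$ points are positive. The map $z\mapsto-z$ preserves the orientations of $\real^{2l}$, $\T$ and $\sigma^{-1}\T$, so it pairs off the positive points. Thus $4$ divides $N(\sigma)$.

The upper bound is attained by $\sigma=\diag(2\,\Id,\frac12\Id)$, which gives four transverse points in each coordinate plane. For the lower bound, let $\sigma$ be the time-$\eps$ map of the quadratic Hamiltonian
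\[ F=\mathrm{Re}\,\zeta_1^2+\sum_{j\ge2}\mathrm{Re}\,(\zeta_j\bar\zeta_1). \]
On $\T$, where $\zeta_j=e^{i\theta_j}$, we have $F=\cos2\theta_1+\sum_{j\ge2}\cos(\theta_j-\theta_1)$. This is a Morse function with $4\cdot2^{l-1}$ critical points. The functions $\eps^{-1}(I_j\circ\sigma-I_j)$ converge in $C^1(\T)$ to $\p F/\p\theta_j$ as $\eps\to0$. So for small $\eps\neq0$ the matrix $\sigma$ is regular and $N(\sigma)=2^{l+1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t4} (ii)]
As $\rho\to0$, the maps $z\mapsto\rho^{-1}S(\rho z)$ converge to $\sigma$ in $C^1$ on compact sets. Transverse intersections of compact manifolds are stable under $C^1$-small perturbations. So for small $\delta$ the tori $\mathcal T_1$ and $S^{-1}\mathcal T_2$ meet transversally in exactly $N(\sigma)$ points.

Let $E_0$ be the common energy of the two tori, and use $w$ as the coordinate on $\Sigma\cap\{H=E_0\}$. By (\ref{graph}), the traces of $W^u(\mathcal T_1)$ and $W^s(\mathcal T_2)$ on this $(2n-2)$-dimensional section are
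\[ \{w\in C^u:\pi^uw\in\mathcal T_1\}\qquad\text{and}\qquad\{w\in C^s:\pi^sw\in\mathcal T_2\}. \]
Both have dimension $n-1$. Their intersection lies in $K$, and $\pi^u$ maps it bijectively onto $\mathcal T_1\cap S^{-1}\mathcal T_2$. A vector tangent to both traces lies in $TC^u\cap TC^s=TK$. Its image under $D\pi^u$ is tangent to both $\mathcal T_1$ and $S^{-1}\mathcal T_2$, and so is zero. As $D\pi^u$ is injective on $TK$, the vector itself is zero. The traces are therefore transverse.
\end{proof}

The tori for part (iii) are supplied by the finitely differentiable KAM theorem. Its smallness condition depends on the integrable part only through the Hessian and the domain, so it takes the following form.

\medskip
\noindent{\bf KAM Theorem} \cite{Poschel}. {\em Let $C$ be an invertible symmetric matrix, $D\subset\real^l$ an open ball, and $\delta'>0$. There are $r=r(l)$ and $\eps>0$ with the following property. For every $a\in\real^l$ and every $P$ with $\|P\|_{C^r}<\eps$, the Hamiltonian
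\[ \langle a,I\rangle+\tfrac12\langle CI,I\rangle+P(I,\theta),\qquad (I,\theta)\in D\times(\real/2\pi\mathbb Z)^l, \]
has a set of positive measure filled by invariant tori with nonresonant quasi-periodic flow, each $\delta'$-close in $C^1$ to a torus $\{I=\mathrm{const}\}$.}

\begin{proof}[Proof of theorem \ref{t4} (iii)]
The Birkhoff transformation is tangent to the identity, so we may use it as our Darboux chart without changing $\sigma$. Let $\delta$ be given by part (ii), and let $D$ be a small ball about $(\frac12,\dots,\frac12)$. Up to a change of time, the rescaled flow on $W^c$ has the Hamiltonian
\[ \rho^{-4}h(\rho z)=\rho^{-2}\langle\omega,I\rangle+\tfrac12\langle CI,I\rangle+O(\rho), \]
where the remainder is estimated in $C^r$ for $I\in D$. Choose $D$ and $\delta'$ small enough. Then for all small $\rho$, the KAM theorem gives a positive measure set of invariant tori which are $\delta$-close to $\T$. Each contains a dense orbit, and so lies in one energy level. Scale back and apply part (ii) with $\mathcal T_1=\mathcal T_2$.
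\end{proof}

\begin{rem}
The restriction to nearly equal actions cannot be dropped. If a torus $\{I=c\}$ has $c_i\ne c_j$, the symplectic matrix which exchanges the $i$th and $j$th planes moves it off itself, and so do all nearby matrices. These are scattering matrices by proposition \ref{realise}. For the corresponding systems, small invariant tori which after rescaling are close to $\{I=c\}$ have no one-round homoclinic orbit.
\end{rem}

\end{document}
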